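\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\defi}{def}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\trop}{trop}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Tropical elliptic curves and B\'ezout's theorem]
{Tropical elliptic plane curves with fixed $j$-invariant and B\'ezout's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
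M.~Kerber and H.~Markwig proved that the weighted number of tropical elliptic
plane curves of degree $d$ with given cycle length through $3d-1$ points is
$\binom{d-1}{2}$ times the number of rational ones, for all conditions in
general position. We give a short elementary proof. By allowing the cycle not
to close up, we obtain a count which is defined and constant for all
conditions, general or not. When all points are placed at the origin a single
curve contributes, and its multiplicity is given by B\'ezout's theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $N(d)$ be the number of complex rational plane curves of degree $d$ through
$3d-1$ general points. R.~Pandharipande \cite{Pa} showed that for
$j\notin\{0,1728\}$ the number $E(d,j)$ of elliptic curves of degree $d$ and
$j$-invariant $j$ through the same points is $\binom{d-1}{2}N(d)$.

For a tropical elliptic curve the role of the $j$-invariant is taken by the
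length of the cycle. M.~Kerber and H.~Markwig defined a weighted count
$E_{\trop}(d)$ of such curves with given cycle length through $3d-1$ points.
They proved that it does not depend on the conditions, and that
\begin{equation}\label{eq-main}
E_{\trop}(d)=\binom{d-1}{2}\cdot N_{\trop}(d),
\end{equation}
where $N_{\trop}(d)$ is G.~Mikhalkin's count of rational tropical curves
(theorems 5.1 and 6.3 of \cite{KM}). Their proof of the independence treats six
kinds of walls, one of which splits into six subcases and requires explicit
determinants of sizes $7$ and $9$. They then evaluate the count for a very long
cycle, using strings, dual subdivisions and Pick's formula.

M.~Herold \cite{He} simplified the first of these two steps by developing a
theory of tropical orbit spaces. Y.~Len and D.~Ranganathan \cite{LR}, and
recently A.~Cela and S.~Koyama \cite{CK1,CK2}, obtained the same formula for
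other weights, which come from algebraic geometry. There the independence
follows from a logarithmic correspondence theorem, or in \cite{LR} also from
the same six wall crossings, and the evaluation in \cite{CK2} uses proposition
6.1 of \cite{KM}.

In this paper we prove both the independence and \eqref{eq-main}, for the
original weights. The complicated walls occur where the two equations saying
that the cycle closes up become dependent. We therefore treat these equations
like the point conditions and perturb them too. This assigns a \emph{local
degree} to every elliptic curve, however degenerate, and the only wall to be
crossed is a $4$-valent vertex. The sum of the local degrees is the same in
every fibre. In a generic fibre it is, up to a normalizing factor, the left
hand side of
\begin{equation}\label{eq-bezout}
2E_{\trop}(d)+(3d-2)N_{\trop}(d)=d^2N_{\trop}(d).
\end{equation}
If all points lie at the origin, only one curve contributes. Its local degree
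counts the intersections of rational curves with their own translates, which
gives the right hand side. Equation \eqref{eq-bezout} is \eqref{eq-main}. We
use no result of \cite{KM}. The only facts quoted in the proof are the tropical
B\'ezout theorem and the description of Mikhalkin's multiplicity as a
determinant.

Several of the ideas have earlier sources. Cutting the cycle open, and adding
its two equations to the matrix of the evaluation map, appear in remarks 3.6
and 4.8 of \cite{KM}. The closest earlier approach to the independence is that
of \cite{He}, where these equations are imposed by intersection theory. Our
local degree is an elementary substitute for this, in the spirit of the
displacement rule of \cite{FS}. Lemma \ref{lem-local} is an instance of the
constancy of the degree of a morphism of tropical fans (corollary 2.26 of
\cite{GKM}), and we prove it by the argument of proposition 4.4 of \cite{GM}.
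Inequality \eqref{eq-mono} is a form of the monotonicity formula for stationary
networks \cite{AA}. Finally, \eqref{eq-bezout} is the tropical counterpart of
E.~Ionel's computation \cite{Io}, in which a perturbed invariant is the
enumerative one plus a contribution of contracted tori; see also \cite{CK2} for
the virtual count $d^2N(d)$. What we add is the count in special fibres, and
its evaluation at the origin.

In section \ref{sec-curves} we recall the counting problem. In section
\ref{sec-local} we define local degrees and show that their sum is constant. We
compute this sum for generic points in section \ref{sec-generic}, and for
points at the origin in section \ref{sec-origin}, where we deduce the theorem.

\section{Tropical elliptic curves and their weights}\label{sec-curves}

Throughout, $d\geq 1$ and $n=3d-1$.

\begin{definition}
A \emph{type} is a connected graph $\Gamma$ of genus $0$ (\emph{rational}) or
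$1$ (\emph{elliptic}), with all vertices at least $3$-valent, together with a
\emph{direction} in $\Z^2$ for each flag. The two flags of a bounded edge have
opposite directions, and the directions at each vertex add up to $0$. There are
$n$ marked ends $x_1,\dots,x_n$ of direction $0$, and $d$ unmarked ends of each
of the directions $(-1,0)$, $(0,-1)$, $(1,1)$. A vertex is \emph{marked} if it
carries a marked end, and an edge is \emph{contracted} if its direction is $0$.

A \emph{curve} of this type consists of lengths $l_e>0$ for the bounded edges
and a continuous map $h:\Gamma\to\R^2$ whose constant velocity along each edge
is the given direction. Isomorphisms of curves preserve the lengths, $h$ and
each $x_i$. They may permute unmarked ends or reverse a loop. We do not require
that a type is realized by a curve.
\end{definition}

For a type $\alpha$ let $L_\alpha$ be the real vector space with coordinates
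$h(x_1)\in\R^2$ and $l_e\in\R$. Choose a simple path from $x_1$ to each $x_i$
and, if $\alpha$ is elliptic, an orientation of the cycle. Writing $v_e$ for
the direction in which $e$ is traversed, we define linear maps on $L_\alpha$ by
\[
\ev_i=h(x_1)+\sum_{e\in\text{path to }x_i}l_ev_e,\qquad
j=\sum_{e\in\text{cycle}}l_e,\qquad
a=\sum_{e\in\text{cycle}}l_ev_e,
\]
and $\ev=\ev_1\times\dots\times\ev_n$. The curves of type $\alpha$ are the
points with positive lengths in $K_\alpha=\ker a$ (in $K_\alpha=L_\alpha$ if
$\alpha$ is rational). They form the \emph{cell} of $\alpha$. An elliptic curve
lies \emph{over} $P=(p,l)\in\R^{2n}\times\R_{>0}$ if $\ev\times j$ maps it to
$P$.

Let $\Lambda\subset\Z^2$ be the lattice generated by the directions of the
cycle. Put $\defi\alpha=2-\rk\Lambda$ and $\ov\alpha=\sum_V(\val V-3)$. As
there are $2n+1$ ends, we have $\dim L_\alpha=2n-\ov\alpha$ for a rational
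type, and for an elliptic type
\begin{equation}\label{eq-dim}
\dim L_\alpha=2n+3-\ov\alpha,\qquad \dim K_\alpha=2n+1-\ov\alpha+\defi\alpha.
\end{equation}

\begin{remark}\label{rem-finite}
Only finitely many elliptic types have a point in $K_\alpha$ with nonnegative
lengths and $j>0$. Indeed, there are finitely many graphs. The graph and its
ends determine the directions off the cycle, and those along the cycle up to a
common translation. The convex hull of the latter has to contain $0$.
\end{remark}

We call a point of $\R^k$ \emph{generic} if its coordinates are linearly
independent over $\Q$, so that it lies in no proper rational subspace. If $C'$
is a rational curve through a generic $p\in\R^{2n}$, then $\ev$ is surjective
on its space $L_\alpha$. Hence $C'$ is $3$-valent and $\ev$ is bijective. The
number $\mult(C')=|\det\ev|$ is Mikhalkin's multiplicity of $C'$ (proposition
3.8 of \cite{GM}). We write $N_p$ for the sum of $\mult(C')$ over the rational
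curves through $p$. This is the number $N_{\trop}(d)$; the known fact that it
does not depend on $p$ will come out of our proof.

Next we recall the multiplicities of definitions 3.5 and 4.1 of \cite{KM}.
There the cells of dimension greater than $2n+1$ are discarded, and a curve in
a cell of dimension $2n+1$ is counted with a weight times the absolute value of
the determinant of $\ev\times j$. So only the following curves matter.

\begin{definition}\label{def-weights}
An elliptic curve $C$ of type $\alpha$ is \emph{rigid} if
$\ev\times j:K_\alpha\to\R^{2n+1}$ is bijective. We then denote by $\delta(C)$
the absolute value of the determinant of this map with respect to the lattices
of integer points, and put $\mult(C)=\omega\cdot\delta(C)$. By lemma
\ref{lem-shape} below $C$ has one of the following shapes, for which the weight
$\omega$ is as stated.
\begin{enumerate}
\item[(a)] $C$ is $3$-valent and $\defi\alpha=0$. Then $\omega=[\Z^2:\Lambda]$.
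\item[(b)] $C$ is $3$-valent except for one $4$-valent vertex $W$. The cycle
consists of two arcs from $W$ to a $3$-valent vertex, of directions $mu$ and
$m'u$, where $u\neq0$ and $m,m'$ are coprime positive integers. There is at
most one further vertex on the cycle, and it is marked. We call $C$
\emph{symmetric} if there is none and $m=m'=1$. Let $v$ be the direction of an
edge at $W$ which is not in the cycle. Then $\omega=\frac12|\det(u,v)|$ if $C$
is symmetric, and $\omega=|\det(u,v)|$ otherwise.
\item[(c)] $C$ is a $3$-valent rational curve $C'$ with a contracted loop
attached to a vertex $V$. Let $v_1,v_2,v_3$ be the directions of $C'$ at $V$,
and $\mult(V)=|\det(v_1,v_2)|$. Then $\omega=\frac12(\mult(V)-1)$ if $V$ is
unmarked, and $\omega=0$ if $V$ is marked.
\end{enumerate}
A point $P\in\R^{2n}\times\R_{>0}$ is in \emph{general position} if no curve
over $P$ lies in a cell of dimension less than $2n+1$. We then write $E_P$ for
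the sum of $\mult(C)$ over the rigid curves over $P$.
\end{definition}

The weight $0$ for a loop at a marked vertex is left implicit in \cite{KM},
where loops are counted only at vertices dual to triangles (see the proof of
lemma 6.2 there).

\section{The local degree of an elliptic tropical curve}\label{sec-local}

A \emph{framing} of an elliptic type or curve is an orientation of the cycle
together with a numbering of the $d$ unmarked ends of each direction. An
automorphism which preserves a framing is trivial. So a curve $C$ has
$2(d!)^3/|\Aut C|$ framings up to isomorphism. In this section all types and
curves are elliptic and framed, and no cells are discarded.

For a type $\alpha$ we consider the map
\[
\Phi_\alpha=\ev\times j\times a:\ L_\alpha\longrightarrow\R^{2n+3}.
\]
We call $\alpha$ \emph{regular} if $\Phi_\alpha$ is bijective. Then $\alpha$ is
$3$-valent by \eqref{eq-dim}, and we put $z_\alpha(P)=\Phi_\alpha^{-1}(P,0)$. A
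different choice of paths adds multiples of $a$ to the $\ev_i$. This composes
$\Phi_\alpha$ with a shear fixing all points $(P,0)$, so it changes neither
$|\det\Phi_\alpha|$ nor $z_\alpha(P)$.

\begin{definition}
A \emph{refinement} $\gamma$ of a type $\beta$ (or of a curve of type $\beta$)
is obtained by replacing each vertex by a tree with at least $3$-valent
vertices, whose ends are the flags at that vertex. The bounded edges of these
trees are called \emph{new}. Their directions are determined by balancing. The
cycle and the chosen paths of $\beta$ lift uniquely to $\gamma$. We always use
these lifts, so that $\Phi_\gamma$ restricts to $\Phi_\beta$ on
$L_\beta\subset L_\gamma$.

Let $\tau_\gamma\subset L_\gamma$ be the set where all new edges have positive
length, the other coordinates being arbitrary. For $Q\in\R^{2n+3}$ put
\[
\mu(\beta,Q)=\sum_{\alpha:\ Q\in\Phi_\alpha(\tau_\alpha)}|\det\Phi_\alpha|,
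\]
where $\alpha$ runs over the regular refinements of $\beta$. Let $H_\beta$ be
the union of the images of the $\Phi_\gamma$ for all refinements with
$\ov\gamma\geq1$. It is a finite union of proper rational subspaces.
\end{definition}

\begin{lemma}\label{lem-local}
The number $\mu(\beta,Q)$ is the same for all $Q\notin H_\beta$.
\end{lemma}

\begin{proof}
The images of the $\Phi_\gamma$ with $\ov\gamma\geq2$ have codimension at least
$2$, so the complement of their union is connected. It is therefore enough to
show that $\mu(\beta,\cdot)$ is constant off $H_\beta$ near each point $Q_0$ of
this complement. The contribution of $\alpha$ is constant near $Q_0$ unless
$\Phi_\alpha^{-1}(Q_0)$ lies in the boundary of $\tau_\alpha$. In that case it
lies in $\tau_\gamma$ for a unique $\gamma$ with $\ov\gamma=1$. We group these
$\alpha$ according to $\gamma$. The group of $\gamma$ consists of the regular
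ones among the three types $\alpha_1,\alpha_2,\alpha_3$ which resolve its
$4$-valent vertex.

Write $\Phi_{\alpha_i}=(\Phi_\gamma\,|\,c_i)$, where $c_i$ is the column of the
additional edge. We claim that $c_1+c_2+c_3$ is the sum, over the four flags at
the vertex, of the columns of their edges (an end contributes $0$). Let
$v_1,\dots,v_4$ be the directions of these flags. Suppose that one of the
paths, or the cycle, enters the vertex through flag $1$ and leaves it through
flag $2$. It then passes the additional edge in two of the three types, with
directions $v_2+v_3$ and $v_2+v_4$. Their sum is $v_2-v_1$, which is also what
the edges of flags $1$ and $2$ contribute, since the ends on our paths have
direction $0$. If the cycle passes the vertex, both sides have the entry $2$ in
the row of $j$. A path or cycle avoiding the vertex gives $0$ on both sides.
This proves the claim.

Let $\lambda(c)=\det(\Phi_\gamma\,|\,c)$. Then
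$\det\Phi_{\alpha_i}=\lambda(c_i)$, and $\sum_i\lambda(c_i)=0$ by the claim. By
Cramer's rule the additional edge has length $\lambda(Q)/\lambda(c_i)$ in
$\Phi_{\alpha_i}^{-1}(Q)$, and the other new edges keep positive length for $Q$
near $Q_0$. So for such $Q\notin H_\beta$ the group contributes the sum of
those $|\lambda(c_i)|$ for which $\lambda(c_i)$ has the sign of $\lambda(Q)$.
For either sign this is $\frac12\sum_i|\lambda(c_i)|$.
\end{proof}

\begin{definition}
The \emph{local degree} $\mu(C)$ of a curve $C$ of type $\beta$ is the number
in lemma \ref{lem-local}. It does not depend on the paths chosen in $\beta$,
because another choice composes all $\Phi_\alpha$ with the same shear. For any
$P\in\R^{2n}\times\R_{>0}$ let $D(P)$ be the sum of $\mu(C)$ over all framed
curves $C$ over $P$.
\end{definition}

\begin{proposition}\label{prop-constant}
The sum $D(P)$ has only finitely many nonzero terms, and it does not depend on
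$P\in\R^{2n}\times\R_{>0}$.
\end{proposition}

\begin{proof}
Let $A(P)$ be the set of regular types $\alpha$ for which all lengths in
$z_\alpha(P)$ are nonnegative. The edges of length $0$ then form a forest, as
$j>0$. Collapsing them gives a curve $C$ over $P$ of which $\alpha$ is a
refinement. Conversely, every regular refinement $\alpha$ of a curve $C$ over
$P$ satisfies $z_\alpha(P)=C$. As framed curves have no automorphisms, $A(P)$
is the disjoint union of the sets of regular refinements of the curves over
$P$. By remark \ref{rem-finite} all $A(P)$ lie in one finite set $A$. This
proves the first statement.

It remains to show that $D$ is locally constant. Fix $P_0$, and let $P$ be so
close to $P_0$ that for all $\alpha\in A$ each nonzero length in
$z_\alpha(P_0)$ has the same sign in $z_\alpha(P)$. Then $A(P)\subset A(P_0)$,
and if a curve $C$ over $P$ has a regular refinement, then its type refines a
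curve $C_0$ over $P_0$. Choose paths in each $C_0$ and lift them to all its
refinements. Take a generic $Q$ and a small $\varepsilon>0$, and put
$Q'=(P-P_0,0)+\varepsilon Q$. Let $S$ be the sum of $|\det\Phi_\alpha|$ over
those $\alpha\in A(P_0)$ for which all lengths in
\[
z_\alpha(P)+\varepsilon\,\Phi_\alpha^{-1}(Q)=z_\alpha(P_0)+\Phi_\alpha^{-1}(Q')
\]
are positive.

Read on the left, this condition says that $\alpha$ refines a curve $C$ over
$P$, and that $\Phi_\alpha^{-1}(Q)$ is positive on the edges which are new with
respect to $C$. So $S=D(P)$. Read on the right, it says that
$\Phi_\alpha^{-1}(Q')$ is positive on the edges which are new with respect to
$C_0$, since the edges of $C_0$ have positive length by the choice of $P$ and
$\varepsilon$. For small $\varepsilon$ the point $Q'$ avoids the finitely many
sets $H_\beta$ involved. So $S=D(P_0)$.
\end{proof}

\section{Curves through generic points}\label{sec-generic}

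We now compare the local degrees with the multiplicities of definition
\ref{def-weights}. By a \emph{loose spot} of a curve we mean either
\begin{itemize}
\item a contracted bounded edge, or
\item a connected component of a fibre of $h$ which contains a vertex but no
marked end, and such that all edges leaving it are parallel to one line.
\end{itemize}
An example of the second kind is a $3$-valent vertex whose directions are
nonzero and parallel. Lengthening the edge, respectively shifting the component
along the line, defines a vector in $K_\alpha\cap\ker(\ev)$. These vectors are
linearly independent, as the shifts move disjoint sets of vertices and the
lengthenings move none. Hence \emph{a rigid curve has at most one loose spot,
and this meets the cycle}. A rational curve for which $\ev$ is injective has
none.

\begin{lemma}\label{lem-shape}
Every rigid curve $C$ has one of the shapes of definition \ref{def-weights}.
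The order of $\Aut C$ is $1$ in case (a) and $2$ in case (c). In case (b) with
$\det(u,v)\neq0$ it is $2$ if $C$ is symmetric and $1$ otherwise. A rational
curve for which $\ev$ is injective has no nontrivial automorphism.
\end{lemma}

\begin{proof}
By \eqref{eq-dim} we have $\ov\alpha=\defi\alpha$. For $\defi\alpha=0$ this
gives (a).

Let $\defi\alpha=1$, and let $W$ be the $4$-valent vertex. The cycle maps onto
a segment. Over each endpoint of the segment it turns back, along a contracted
edge or at a vertex, and this gives a loose spot unless it happens at $W$. So
one turn is at $W$ and the other at the only loose spot. If that were a
contracted edge, then this edge together with its two $3$-valent vertices would
also be a loose spot of the second kind. So it is a vertex. Any further vertex
of the cycle is $3$-valent with parallel directions and is not loose, so it is
marked. Two such vertices would contradict the surjectivity of $\ev$. This
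gives (b).

Let $\defi\alpha=2$. All edges of the cycle are loose spots, so the cycle is a
single loop at a vertex $V$, and no other bounded edge is contracted. This
excludes $\val V=3$. If $\val V=4$, the other two edges at $V$ have opposite
nonzero directions, and $V$ with its loop is a loose spot of the second kind.
So $\val V=5$, which gives (c).

Now consider a nontrivial automorphism of a rational curve as in the statement,
or one of a curve of shape (a) or (b) which fixes the cycle pointwise. At some
fixed vertex it exchanges two edges off the cycle, which then have equal
directions. At a $3$-valent vertex this produces a loose spot away from the
cycle. At $W$ it means $v=-v-(m+m')u$, so that $\det(u,v)=0$. For a rational
curve with a vertex of higher valence there is nothing to check in what
follows, and we read the last statement of the lemma for $3$-valent curves
only. It is thus proved, and it shows that in case (c) only the reversal of the
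loop remains.

In cases (a) and (b) every automorphism fixes the vertex of the cycle closest
to $x_1$. So there is at most one nontrivial automorphism, and it reflects the
cycle. Each of its two fixed points on the cycle is the midpoint of a
contracted edge or a vertex with two equal directions. In case (a) this would
give two loose spots. In case (b) the reflection has to exchange the two arcs,
which is possible exactly if $C$ is symmetric.
\end{proof}

\begin{lemma}\label{lem-mu}
For a rigid curve $C$ with any framing, $\mu(C)/\delta(C)$ equals
$[\Z^2:\Lambda]$ in case (a), $|\det(u,v)|$ in case (b), and $\mult(V)$ in
case (c).
\end{lemma}

\begin{proof}
Let $\beta$ be the type of $C$ and $k=\defi\beta=\ov\beta$. A $3$-valent
refinement $\alpha$ has $k$ new edges. Let $w_i$ be the direction of the $i$-th
one if it lies in the oriented cycle, and $w_i=0$ otherwise. Choose a basis
$b_1,\dots,b_{2-k}$ of $\Lambda$. As $a$ maps the integer points of $L_\beta$
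onto $\Lambda$, a lattice basis of $L_\alpha$ is given by a lattice basis of
$K_\beta$, integer preimages in $L_\beta$ of the $b_i$, and the unit vectors of
the new edges. In this basis $\Phi_\alpha$ is block triangular, and
\[
|\det\Phi_\alpha|=\delta(C)\cdot|\det(b_1,\dots,b_{2-k},w_1,\dots,w_k)|.
\]
If this is nonzero, then $Q\in\Phi_\alpha(\tau_\alpha)$ if and only if the
$a$-component of $Q$ lies in $\R\Lambda+\sum_i\R_{>0}w_i$. This settles case
(a).

In case (b) we have $\Lambda=\Z u$. Two of the three refinements have the new
edge in the cycle, with $w_1\equiv v$ and $w_1\equiv-v$ modulo $u$. If
$\det(u,v)\neq0$, exactly one of them contributes for generic $Q$. Otherwise
all determinants vanish.

In case (c) both new edges lie in the cycle for six refinements, one for each
order $v_r,v_s,v_t$ in which the cycle meets the three edges of $C'$ at $V$.
For these $(w_1,w_2)=(-v_r,v_t)$, so $|\det(w_1,w_2)|=\mult(V)$. If this is
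nonzero, the six cones $\R_{>0}w_1+\R_{>0}w_2$ are the six sectors into which
the lines $\R v_1$, $\R v_2$, $\R v_3$ cut the plane. So again exactly one
refinement contributes.
\end{proof}

\begin{proposition}\label{prop-generic}
If $P=(p,l)$ is generic, then $D(P)=(d!)^3\big(2E_P+(3d-2)N_p\big)$.
\end{proposition}

\begin{proof}
Let $C$ be a curve over $P$, of type $\beta$. As $P$ is generic, $\ev\times j$
is surjective on $K_\beta$. If it is not injective there, then no refinement is
regular and $\mu(C)=0$. If $C$ is rigid, its framings together contribute
$2\mu(C)/|\Aut C|$ to $D(P)/(d!)^3$. By lemmas \ref{lem-shape} and \ref{lem-mu}
this is $2\mult(C)$, except in case (c) with $V$ unmarked, where it is
$2\mult(C)+\delta(C)$.

In case (c) the map $j$ is the length of the loop, which does not occur in
$\ev$. So the exceptional curves correspond to the pairs of a rational curve
$C'$ through $p$ and an unmarked vertex of $C'$, and $\delta(C)=\mult(C')$.
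Each $C'$ has $2n-1$ vertices. Exactly $n$ of them are marked, since the given
points are distinct. This leaves $n-1=3d-2$.
\end{proof}

\section{Curves with all marked points at the origin}\label{sec-origin}

We now take $P_0=(0,1)\in\R^{2n}\times\R_{>0}$. Let $C_0$ be the curve over
$P_0$ with a single vertex, which carries all ends and a contracted loop of
length $1$. It has one framing up to isomorphism.

\begin{lemma}\label{lem-origin}
No curve over $P_0$ other than $C_0$ has a regular refinement.
\end{lemma}

\begin{proof}
Let $\alpha$ be regular, and suppose that all lengths in $z=z_\alpha(P_0)$ are
nonnegative. The kernel of $\ev\times a$ is the line $\R z$. If $\alpha$ has a
contracted bounded edge, the unit vector of this edge lies in the kernel. As
$j(z)=1$, the edge is then in the cycle and $z$ is its unit vector, which means
that $z$ is the curve $C_0$. So we assume that no bounded edge is contracted
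and derive a contradiction.

Under this assumption a point of $K_\alpha$ is the same as a placement of the
vertices in $\R^2$ such that the endpoints of each bounded edge $e$ differ by a
real multiple of $v_e$. Let $(q_V)$ be the placement given by $z$, and let $U$
be the set of vertices with $q_V\neq0$. They are unmarked. Let $s=\#U$, let $i$
and $r$ be the numbers of bounded edges with both endpoints, respectively
exactly one endpoint, in $U$, and let $k$ be the number of ends at vertices of
$U$. Then $3s=2i+r+k$. The placements which vanish outside $U$ lie in $\R z$,
and they are cut out of $\R^{2s}$ by $i+r$ linear equations. So $2s-i-r\leq1$,
that is
\begin{equation}\label{eq-count}
s+k-r\leq2.
\end{equation}

Equip $\R^2$ with the Euclidean norm $\|(\xi,\eta)\|^2=\xi^2-\xi\eta+\eta^2$.
Every nonzero integer vector has norm at least $1$, and the directions of the
unmarked ends have norm $1$. Put $\hat q_V=q_V/\|q_V\|$ for $V\in U$. By
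balancing,
\[
\sum_{V\in U}\ \sum_{\text{flags at }V}\langle\hat q_V,v\rangle=0,
\]
where $v$ is the direction of the flag. An edge $e$ from $V$ to $V'$ within $U$
contributes $\langle\hat q_V-\hat q_{V'},v_e\rangle$. This is $0$ if $l_e=0$,
and otherwise it is
\[
-l_e^{-1}\big(\|q_V\|+\|q_{V'}\|\big)
\big(1-\langle\hat q_V,\hat q_{V'}\rangle\big)\leq0.
\]
A bounded edge which leaves $U$ at $V$ points to the origin. So it contributes
at most $-1$, with equality only if its direction is $-\hat q_V$. An end at $V$
contributes at most $1$, with equality only if its direction is $\hat q_V$.
Hence
\begin{equation}\label{eq-mono}
r\leq k,
\end{equation}
and $s\leq2$ by \eqref{eq-count}.

The three rows of $j\times a$ are independent, so the cycle has at least three
edges, and thus a vertex outside $U$. It also meets $U$, because $j(z)>0$. So
$r\geq2$. No vertex carries two unmarked ends, since its third edge would give
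a zero column of $\Phi_\alpha$. So $k\leq s$. Altogether
$2\leq r\leq k\leq s\leq2$. Thus every vertex of $U$ carries an end, and
equality holds in \eqref{eq-mono}. At a vertex $V$ where a bounded edge leaves
$U$, two of the directions are therefore $-\hat q_V$ and $\hat q_V$. The third
is then $0$, although $V$ is unmarked and no bounded edge is contracted.
\end{proof}

We need the tropical B\'ezout theorem (theorem 4.2 of \cite{RST}) in the
following form. If the images of two curves of degree $d$ meet in finitely many
points, none of which is the image of a vertex, then the sum of
$|\det(v_e,v_{e'})|$ over all pairs of an edge $e$ of the first and an edge
$e'$ of the second curve whose images meet is $d^2$.

\begin{proposition}\label{prop-origin}
For every generic $p\in\R^{2n}$ we have $D(P_0)=(d!)^3\,d^2N_p$.
\end{proposition}

\begin{proof}
By lemma \ref{lem-origin} we have $D(P_0)=\mu(C_0)$. We compute this at a
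generic point $Q=(p,l,w)$, where $w\in\R^2$. A $3$-valent refinement $\alpha$
of $C_0$ is a $3$-valent tree with the $2n+1$ numbered ends and two further
contracted ends $y,y'$, the flags of the loop. The length of the loop is
unrestricted in $\tau_\alpha$ and occurs only in $j$. So we may delete its
column and the row of $j$. What remains of $\Phi_\alpha$ is
$\ev\times(h(y')-h(y))$. Hence $\mu(C_0)$ counts the $3$-valent rational curves
through $p$ with numbered ends and two further contracted ends such that
$h(y')=h(y)+w$, each with the absolute value of the determinant of this map.

Forgetting $y$ and $y'$ leaves a rational curve $C'$ through $p$, with one of
its $(d!)^3$ numberings. These are pairwise non-isomorphic by lemma
\ref{lem-shape}. The coordinates of the vertices of $C'$ are rational linear
combinations of those of $p$. As $(p,w)$ is generic, $h(C')+w$ and $h(C')$
therefore meet only at interior points of non-parallel edges. So the ways to
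attach $y$ and $y'$ to $C'$ correspond to the ordered pairs $(e,e')$ of edges
such that $h(e)+w$ meets $h(e')$.

For such a pair take as lattice coordinates those of $C'$, together with the
distances of $y$ and $y'$ from a vertex of $e$ and of $e'$. The last two do not
occur in $\ev$. So the matrix is block triangular, and its determinant has
absolute value $\mult(C')\cdot|\det(v_e,v_{e'})|$. By B\'ezout's theorem the
sum over all pairs is $d^2\mult(C')$.
\end{proof}

\begin{theorem}[theorems 5.1 and 6.3 of \cite{KM}]\label{thm-main}
For every $P$ in general position,
\[
E_P=\binom{d-1}{2}\cdot N_{\trop}(d).
\]
In particular $E_{\trop}(d)=E_P$ depends neither on the points nor on the
$j$-invariant.
\end{theorem}

\begin{proof}
By proposition \ref{prop-origin} the number $N_p=N_{\trop}(d)$ is the same for
all generic $p$. If $P$ is generic, propositions \ref{prop-constant},
\ref{prop-generic} and \ref{prop-origin} give
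\[
2E_P=(d^2-3d+2)\,N_{\trop}(d),
\]
which is the claim.

Now let $P$ be any point in general position. Each of the finitely many cells
of rigid curves is mapped by $\ev\times j$ bijectively onto an open cone. The
boundary points of this cone with $l>0$ are images of curves in cells of
smaller dimension, so $P$ is not one of them. Hence $E_P=E_{P'}$ for all
generic $P'$ close to $P$, and generic points are dense.
\end{proof}

\begin{corollary}
For $d\geq3$ and $j\notin\{0,1728\}$ we have $E_{\trop}(d)=E(d,j)$.
\end{corollary}

\begin{proof}
Combine theorem \ref{thm-main} with $N_{\trop}(d)=N(d)$ (theorem 1 of
\cite{Mi}) and $E(d,j)=\binom{d-1}{2}N(d)$ \cite{Pa}.
\end{proof}

\end{document}
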